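\documentclass[11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\GW}{\operatorname{GW}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Symplectic uniruledness and the signs of the canonical degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
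Li and Ruan asked whether one of the numbers $K_\omega^i\cdot[\omega]^{n-i}$ must be negative on a uniruled symplectic $2n$-manifold. We show that this fails for all $n\geq3$, even when the manifold is a smooth rational variety and the symplectic form may be deformed arbitrarily. On our examples all these numbers are positive on the whole deformation class, and at unit volume they exceed any prescribed constant. As a consequence, every almost K\"ahler metric in the class has negative total scalar curvature, and these metrics cannot collapse with scalar curvature bounded below. There are no such examples when $n\leq2$.
\end{abstract}
\maketitle

\section{Introduction}

Let $(X,\omega)$ be a closed symplectic manifold of real dimension $2n$, with canonical class $K_\omega=-c_1(X,\omega)$. We call the numbers $K_\omega^i\cdot[\omega]^{n-i}$, $1\leq i\leq n$, its \emph{canonical degrees}. The first of them controls curvature. By Blair's formula \cite{Blair} (see also \cite[\S2]{KS}), every metric $g$ compatible with $\omega$ satisfies
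\begin{equation}\label{eq:blair}
 \int_X s_g\,dV_g\leq-\frac{4\pi}{(n-1)!}\,K_\omega\cdot[\omega]^{n-1},
\end{equation}
where $s_g$ is the Riemannian scalar curvature. The manifold is \emph{uniruled} if some genus zero Gromov--Witten invariant with a point insertion and a nonzero curve class does not vanish. For projective manifolds this agrees with the algebraic notion, by Koll\'ar \cite{Kollar} and Ruan \cite{Ruan99}. Uniruledness depends only on the deformation class of $\omega$. Here two forms are \emph{deformation equivalent} if, up to a diffeomorphism, they are joined by a path of symplectic forms; the cohomology class may vary along the path.

In dimension four the first canonical degree detects uniruledness. Liu \cite{Liu} and Ohta--Ono \cite{OO} proved that $K_\omega\cdot[\omega]<0$ forces $X$ to be rational or ruled. Conversely, a uniruled four-manifold is rational or ruled, and its symplectic form is deformation equivalent to one with $K_\omega\cdot[\omega]<0$; see \cite{LM,LL} and \cite[Theorem~4.3]{LR}. In higher dimensions, Heier and Wong \cite{HW} proved that a projective manifold is uniruled if its first canonical degree is negative for some K\"ahler class. Sha and Wang \cite{SW} recently disproved the converse for all $n\geq3$. Their theorem concerns the first degree and the K\"ahler cone of a fixed complex structure. On their threefold the second degree is still negative for some K\"ahler classes, as one sees from the intersection numbers in \cite[Appendix~A]{SW}.

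In their program of symplectic birational geometry, Li and Ruan raised the following question, which takes all the degrees into account.

\begin{question}[Li--Ruan {\cite[\S3.3]{LR}}]\label{q:LR}
If $(X,\omega)$ is uniruled, is $K_\omega^i\cdot[\omega]^{n-i}$ negative for some $i$?
\end{question}

For a single form it is not hard to see that the answer is no. Let $\Sigma$ be a surface with ample canonical class, give $\Sigma\times\PP^1$ the class $K_\Sigma+b[\Sigma\times\mathrm{pt}]$ with $b>4$, and blow up more than $\frac34K_\Sigma^2$ points by a small amount. All three degrees are then positive. However, the first becomes negative again when $b$ is decreased below $1$. Since uniruledness is a property of the deformation class, the substantial form of Question~\ref{q:LR} is whether a negative degree occurs \emph{somewhere in that class}, as it does for $n\leq2$. We show that it need not.

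\begin{theorem}\label{thm:A}
Let $n\geq3$ and $\Lambda>0$. There is a projective manifold $X$ of complex dimension $n$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
 \item $X$ is rational, and in particular uniruled.
 \item Every symplectic form $\omega$ deformation equivalent to a K\"ahler form of $X$ satisfies
 \[
  K_\omega^i\cdot[\omega]^{n-i}\geq\Lambda\,([\omega]^n)^{1-i/n}>0\qquad\text{for all }1\leq i\leq n.
 \]
 \item Every metric $g$ compatible with such a form satisfies $\int_Xs_g\,dV_g\leq-\Lambda\Vol(g)^{1-1/n}$.
\end{enumerate}
\end{theorem}

The supremum of the normalized total scalar curvature over the metrics in (iii) is the invariant $Z(X,[[\omega]])$ of Kim and Sung \cite{KS}. It therefore takes arbitrarily negative values on rational manifolds of each dimension $n\geq3$. By (iii), any of these metrics with $s_g\geq-1$ has volume at least $\Lambda^n$.

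The proof confines $[\omega]$ between walls of two kinds. The first kind comes from Gromov--Witten invariants of extremal rational curves, a method due to Ruan \cite{Ruan93}. The second comes from positivity of the volume along a path of forms, which is used in the same way in \cite[\S3]{KS}. We create the rational curves by a chain of blow-ups followed by a flop. The shortest such chain in dimension three is the usual factorization of Francia's flip \cite{Francia}. It produces a plane with normal bundle $\cO(-2)$ meeting a $(-1,-1)$-curve, the configuration that restricts the K\"ahler cone in \cite{SW}. To control all the degrees we use chains of unbounded length.

\section{The rational complete intersection and its surgery}

This section constructs a rational $n$-fold $V$ depending on an integer $d\geq4$. We start from a complete intersection $Y$ containing a very negative line, and modify $Y$ along this line. We then exhibit $d$ curve classes on $V$ with nonzero Gromov--Witten invariants, and estimate the canonical degrees in Proposition~\ref{prop:degrees}. The dimension $n\geq3$ is fixed throughout, and all implied constants depend only on $n$. Projective bundles parametrize lines.

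\subsection{Seeds}

Put $m=2n-2$. Let $x_0,\dots,x_n$ and $y_0,\dots,y_m$ be coordinates on the factors of $\PP^n\times\PP^m$, and let $F$ and $H$ be the respective hyperplane classes. We use the same letters for their pullbacks. Set
\[
 \ell_0=\{x_2=\dots=x_n=0\}\subset\PP^n,\qquad p=[1:0:\dots:0]\in\PP^m,\qquad \ell=\ell_0\times\{p\}.
\]

\begin{definition}\label{def:seed}
A \emph{seed} is a smooth complete intersection $W\subset\PP^n\times\PP^m$ of $m-1$ divisors of class $F+H$ such that:
\begin{enumerate}[label=\textup{(W\arabic*)}]
 \item The nonempty fibers of $W\to\PP^m$ are points or lines, the lines form a family of dimension at most two, and the fiber over $p$ is $\ell$.
 \item The scheme $S=W\cap\{y_{m-1}=y_m=0\}$ is smooth of dimension $n-1$ along $\ell$, with $N_{\ell/S}\simeq\cO(-1)^{n-2}$. Moreover $S\cap(\ell_0\times\PP^m)=\ell$ as sets.
\end{enumerate}
\end{definition}

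Seeds exist by Appendix~\ref{app:exist}, and we fix one. It has dimension $n+1$. For a homogeneous polynomial $\xi$ of degree $n$ in $F$ and $H$, write $\br{\xi}=\xi\cdot F\cdot W$. Put
\[
 A=H+F,\qquad q_i(\tau)=\br{F^i(H-\tau F)^{n-i}},\qquad
 \psi(\tau)=\frac{\br{(H-\tau F)A^{n-1}}}{\br{A^n}}.
\]
Note that $q_n=0$. The next lemma is proved in Appendix~\ref{app:poly}.

\begin{lemma}\label{lem:poly}
There is $\tau_0>0$, depending only on $n$, such that $q_0(\tau_0)<0$ and the following hold on $[0,\tau_0]$:
\begin{enumerate}[label=\textup{(\alph*)}]
 \item $q_i>0$ for $1\leq i\leq n-1$;
 \item $\psi>0$ and $q_0<\br{A^n}\psi^n$;
 \item $q_0\br{FA^{n-1}}<q_1\br{A^n}\psi$.
\end{enumerate}
\end{lemma}

\subsection{A hypersurface with a negative line}

Let $f_{m-1},f_m$ be general forms of degree $d$ in $x_0,\dots,x_n$. Let $f_0,\dots,f_{m-2}$ be general forms of degree $d$ in the variables $x_2,\dots,x_n$ alone. Define
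\begin{equation}\label{eq:Y}
 Y=W\cap\{y_0f_0+\dots+y_mf_m=0\}.
\end{equation}

\begin{lemma}\label{lem:Y}
The variety $Y$ is a smooth rational $n$-fold with
\[
 H^2(Y,\R)=\R F\oplus\R H,\qquad K_Y=(d+n-4)F-H.
\]
The only curve contracted by $Y\to\PP^m$ is $\ell$, and $N_{\ell/Y}\simeq\cO(-1)^{n-2}\oplus\cO(-d)$.
\end{lemma}

\begin{proof}
By (W2), the equations \eqref{eq:Y} form a linear system on $W$ with base locus $\ell$. So $Y$ is smooth away from $\ell$ by Bertini's theorem. Again by (W2), the differentials of $y_{m-1}/y_0$ and $y_m/y_0$ give a surjection $N_{\ell/W}\to\cO^2$ with kernel $\cO(-1)^{n-2}$. The differential of \eqref{eq:Y} along $\ell$ is its composition with $(f_{m-1},f_m)\colon\cO^2\to\cO(d)$. The latter map is onto, with kernel $\cO(-d)$. Hence $Y$ is smooth along $\ell$, and we have an exact sequence
\begin{equation}\label{eq:Nl}
 0\to\cO(-1)^{n-2}\to N_{\ell/Y}\to\cO(-d)\to0.
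\end{equation}
It splits because $H^1(\PP^1,\cO(d-1))=0$.

The Lefschetz theorem \cite[Theorem~7.1.1]{Laz} shows that $Y$ is connected and computes $H^2(Y,\R)$. Adjunction gives $K_Y$. Since $F^n\cdot Y=1$, the projection $Y\to\PP^n$ is birational.

Finally, let $\ell'\times\{y\}\subset W$ be a line with $y\neq p$. If $y_{m-1}=y_m=0$, then $\ell'\cap\ell_0=\varnothing$ by (W2), so $x_2,\dots,x_n$ span the linear forms on $\ell'$. In all cases, then, the equations \eqref{eq:Y} restrict onto $H^0(\ell',\cO(d))$. Containing this line imposes $d+1>2$ conditions, and by (W1) a general $Y$ contains no such line.
\end{proof}

The special shape of \eqref{eq:Y} gives more than the normal bundle. Near $\ell$, consider the local sections
\[
 w=\frac{y_m}{y_0f_{m-1}}\quad\text{on }\{f_{m-1}\neq0\},\qquad
 w=-\frac{y_{m-1}}{y_0f_m}\quad\text{on }\{f_m\neq0\}
\]
of $\cO_Y(-dF)$. The two open sets cover $\ell$. Since $f_0,\dots,f_{m-2}$ lie in $I_\ell^d$, the two sections agree modulo $I_\ell^d$. Their differential is the surjection in \eqref{eq:Nl}.

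\subsection{Construction of the surgery}\label{sec:surgery}

Set $Y_0=Y$ and $Z_0=\ell$. For $1\leq j\leq d$, let $Y_j$ be the blow-up of $Y_{j-1}$ along $Z_{j-1}$, with exceptional divisor $E_j$. For $j\leq d-1$, let $Z_j$ be the intersection of $E_j$ with the strict transform of $\{w=0\}$.

To see that $Z_j$ is well defined, take local coordinates $(t,e_1,\dots,e_{n-2},w)$ on $Y$ in which $\ell$ is the $t$-axis. Up to permuting the $e_i$, coordinates on $Y_j$ near a point of $Z_j$ are
\[
 t,\quad e_1,\quad e_2/e_1,\ \dots,\ e_{n-2}/e_1,\quad w_j=w/e_1^j.
\]
Here $E_j=\{e_1=0\}$ and $Z_j=\{e_1=w_j=0\}$. Changing $w$ by an element of $I_\ell^d$ changes $w_j$ by a multiple of $e_1^{d-j}$, which does not affect $Z_j$.

These charts also show that $Z_j$ maps isomorphically to
\[
 Z_1=\PP(\cO(-1)^{n-2})=\PP^1\times\PP^{n-3},
\]
and that $Z_j$ misses the strict transforms of $E_1,\dots,E_{j-1}$. Near $Z_j$, the divisor $E_j$ is the total transform of each of $E_1,\dots,E_j$, so all of these restrict to $\cO(-1,-1)$ on $Z_j$. Inside $E_j$, the subvariety $Z_j$ is cut out by the section $w_j$ of $\cO(-dF-jE_j)$. Thus $N_{Z_j/E_j}\simeq\cO(j-d,j)$, and
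\begin{equation}\label{eq:NZ}
 N_{Z_j/Y_j}\simeq\cO(j-d,j)\oplus\cO(-1,-1)\qquad(1\leq j\leq d-1).
\end{equation}
For $j\leq d-2$ the splitting is given by $Z_{j+1}\subset\PP(N_{Z_j/Y_j})$. For $j=d-1$ it follows from $H^1(\cO(0,d))=0$.

By \eqref{eq:NZ}, we have $E_d\simeq\PP^1\times D_d$, where $D_d=\PP(\cO(d-1)\oplus\cO(-1))$ is a $\PP^1$-bundle over $\PP^{n-3}$. The normal bundle of $E_d$ is $\cO(-1)\boxtimes\cO_{D_d}(-1)$. By the Fujiki--Nakano criterion \cite{FN}, there is a blow-down
\[
 \rho\colon Y_d\to V
\]
onto a compact complex manifold, which collapses $E_d$ onto $D_d$. In other words, $V$ is obtained from $Y_{d-1}$ by a family of Atiyah flops. The map to $\PP^m$ descends to $V$.

From now on $E_j$ also denotes the class of its total transform on $Y_d$. A curve contracted by $\rho$ has degree $0$ on $H$, degree $1$ on $F$, and degree $-1$ on every $E_j$. Hence $H^2(V,\R)$ has coordinates $a,u_1,\dots,u_d$, defined by
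\begin{equation}\label{eq:coords}
 \rho^*\alpha=aH-\tau F-\sum_{j=1}^du_jE_j,\qquad \tau=u_1+\dots+u_d.
\end{equation}
Since $\rho^*K_V=K_{Y_d}-E_d$, the coordinates of $K_V$ are
\begin{equation}\label{eq:KV}
 a=-1,\qquad u_1=2-n,\qquad u_2=\dots=u_{d-1}=-1,\qquad u_d=0.
\end{equation}

For $j\leq d-1$, let $D_j\subset V$ be the strict transform of $E_j$. The fiber of $V\to\PP^m$ over $p$ is $D_1\cup\dots\cup D_d$, and all other fibers are finite. Each $D_j$ is a smooth toric variety and a projective bundle:
\[
\begin{array}{c|c|c|c}
 &\text{fiber}&\text{base}&N_{D_j/V}\text{ on a line in a fiber}\\ \hline
 D_1&\PP^{n-2}&\PP^1&\cO(-2)\\
 D_j,\ 2\leq j\leq d-2&\PP^1&\PP^1\times\PP^{n-3}&\cO(-2)\\
 D_{d-1}&\PP^2&\PP^{n-3}&\cO(-2)\\
 D_d&\PP^1&\PP^{n-3}&\cO(-1)^2
\end{array}
\]
Indeed, $D_j\simeq E_j$ for $j\leq d-2$, because $Z_j$ is a divisor in $E_j$. By \eqref{eq:NZ}, $E_{d-1}$ is an $\mathbb F_1$-bundle over $\PP^{n-3}$ whose $(-1)$-curves sweep out $Z_{d-1}$, and the flop blows these curves down. Let $\beta_j\in H_2(V,\mathbb Z)$ be the class of a line in a fiber of $D_j$. Then
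\begin{equation}\label{eq:beta}
 \alpha\cdot\beta_j=u_j-u_{j+1}\qquad(1\leq j\leq d,\ u_{d+1}:=0).
\end{equation}
For $j\leq d-1$ we have $\rho^*D_j=E_j-E_{j+1}$, which gives $D_j\cdot\beta_j=-2$.

\subsection{Curves and Gromov--Witten classes}

\begin{lemma}\label{lem:curves}
The manifold $V$ is projective. It has K\"ahler classes with $a=1$ and $\tau$ arbitrarily small. For each $j$, the restriction $H^*(V,\R)\to H^*(D_j,\R)$ is onto, and every effective $1$-cycle of class $\beta_j$ is a line in a fiber of $D_j$.
\end{lemma}

\begin{proof}
We first list the torus-invariant curves of the $D_j$. For $2\leq j\leq d$, let $\Gamma_j\subset Y_d$ be the intersection of the strict transforms of $E_{j-1}$ and $E_j$. It is the section of $E_j\to Z_{j-1}$ given by the first summand in \eqref{eq:NZ}. Let $\Gamma_{d+1}\subset E_d$ be the section given by the second summand, and let $\Gamma_1\subset E_1$ be the curve given by $\cO(-d)$. An invariant curve in the strict transform of $E_j$ is a line in a fiber, or lies in $\Gamma_j$ or $\Gamma_{j+1}$.

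Put $U_j=u_1+\dots+u_j$ and $U_0=0$. By \eqref{eq:Nl} and \eqref{eq:NZ}, the class $\rho^*\alpha$ has bidegree
\[
 \bigl(U_{j-1}+(d+1-j)u_j-\tau,\ \ U_{j-1}-(j-1)u_j\bigr)
\]
on $\Gamma_j$. By \eqref{eq:beta}, lines in the two factors of $\Gamma_j$ therefore push forward to
\begin{equation}\label{eq:gamma}
 \gamma_j=\sum_{i\geq j}(d-i)\beta_i,\qquad \delta_j=\sum_{i<j}i\beta_i.
\end{equation}
The second factor, and with it $\delta_j$, is to be omitted when $j=1$ or $n=3$.

Let $L$ be the line bundle on $V$ with $a=0$ and $u_j=d+1-j$. It has degree one on every $\beta_j$. By \eqref{eq:gamma}, it is positive on all the listed curves that $\rho$ does not contract. Hence it is ample on every $D_j$, by the toric Kleiman criterion \cite[Theorem~6.3.13]{CLS}. So $L$ is ample on all fibers of $V\to\PP^m$, and $L+aH$ is ample for $a\gg0$. This proves the first two assertions.

A basis of $H_2(D_j,\R)$ maps to $\beta_1,\gamma_1$ if $j=1$, to $\beta_j,\gamma_j,\delta_j$ if $2\leq j\leq d-2$, and to $\beta_j,\delta_j$ if $j\geq d-1$. These classes are independent by \eqref{eq:gamma}. Thus $H_2(D_j,\R)\to H_2(V,\R)$ is injective. The cohomology of $D_j$ is generated in degree two, so restriction to $D_j$ is onto.

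Let $C$ be an effective cycle of class $\beta_j$. Since $H\cdot C=0$ and $L\cdot C=1$, it is reduced and irreducible. If $j\leq d-1$, then $D_j\cdot C<0$, so $C\subset D_j$. If $j=d$, note that $F+E_d$ is pulled back from a class of degree $-1$ on $\beta_d$, and is nonnegative on every curve not contained in $E_d$. So $C\subset D_d$. By the injectivity just proved, $C$ is homologous inside $D_j$ to a line in a fiber, and is therefore such a line.
\end{proof}

Following \cite{LR}, we call a nonzero curve class a \emph{GW class} if it carries a nonzero genus zero Gromov--Witten invariant. The algebraic invariants agree with the symplectic ones \cite{LT}, and the latter are constant along paths of symplectic forms. Consequently, a GW class has positive area for every form joined to a K\"ahler form by such a path. The following computation is standard; for threefolds compare \cite{Ruan93,Wilson}.

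\begin{lemma}\label{lem:GW}
Let $M$ be a projective manifold and $P\subset M$ a connected submanifold which is a $\PP^e$-bundle $\pi\colon P\to T$, with $e\geq1$. Let $\beta$ be the class of a line in a fiber, and assume that every effective $1$-cycle of class $\beta$ is such a line. Then $\beta$ is a GW class in each of the following cases:
\begin{enumerate}[label=\textup{(\alph*)}]
 \item $N_{P/M}$ restricts to a sum of copies of $\cO(-1)$ on each line;
 \item $P$ is a divisor, $P\cdot\beta=-2$, and $e\geq2$;
 \item $P$ is a divisor, $P\cdot\beta=-2$, $e=1$, the map $H^*(M,\R)\to H^*(P,\R)$ is onto, and $\pi^*K_T\neq K_M|_P$ in $H^2(P,\R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a line $C$ in a fiber, $H^1(C,N_{C/P})=0$ and $H^0(C,N_{P/M})=0$. So $\overline{\mathcal M}_{0,0}(M,\beta)$ is the smooth variety of these lines. Its virtual class is the Euler class of the bundle $\mathrm{Ob}$ with fibers $H^1(C,N_{P/M})$ \cite[Proposition~5.6]{BF}. Let $\zeta$ be an ample class on $M$. Then $\zeta^{\dim P}$ restricts to a positive multiple of the point class of $P$.

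In case (a) we have $\mathrm{Ob}=0$. Two distinct points of a fiber lie on exactly one line, so $\GW_\beta(\zeta^{\dim P},\zeta^e)>0$.

In case (b), $\GW_\beta(\zeta^{\dim P},\zeta^{e-1})$ is a positive multiple of the degree of $\mathrm{Ob}$ on a pencil of lines in a plane of one fiber. For a two-dimensional vector space $U$ we have $H^1(\PP(U),\cO(-2))=\det U$. Hence this degree is $-1$.

In case (c), $\overline{\mathcal M}_{0,1}(M,\beta)=P$. Relative duality and adjunction give
\[
 \pi^*c_1(\mathrm{Ob})=c_1(N_{P/M})-K_{P/T}=\pi^*K_T-K_M|_P\neq0.
\]
By Poincar\'e duality on $P$, this class pairs nontrivially with the restriction of some class from $M$.
\end{proof}

\begin{proposition}\label{prop:GW}
Let $X\to V$ be the blow-up of disjoint connected submanifolds of codimension at least two that miss $D_1\cup\dots\cup D_d$. Then $\beta_1,\dots,\beta_d$ are GW classes of $X$. So is the class of a line in a fiber of each exceptional divisor.
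\end{proposition}

\begin{proof}
An effective cycle in the class of an exceptional line is contracted by $X\to V$. Intersecting with the exceptional divisors shows that it is a single line, and Lemma~\ref{lem:GW}(a) applies.

By Lemma~\ref{lem:curves}, an effective cycle of class $\beta_j$ on $X$ is a line in a fiber of $D_j$ plus a cycle contracted by $X\to V$. The latter is homologous to zero, hence zero. Now apply Lemma~\ref{lem:GW} to $P=D_j$. Case (a) covers $j=d$. Case (b) covers $j=d-1$, and also $j=1$ when $n\geq4$. In the remaining cases $e=1$, and restriction to $D_j$ is onto by Lemma~\ref{lem:curves}. In these cases \eqref{eq:KV} and \eqref{eq:beta} give $K_V\cdot\beta_{d-1}=-1$ and $K_V\cdot\beta_i=0$ for all other $i\geq j$. Hence $K_V\cdot\gamma_j=-1$, whereas $\pi^*K_T\cdot\gamma_j=-2$. So case (c) applies.
\end{proof}

\subsection{Estimates for the canonical degrees}

We use the blow-up formula in the following form. Let $E$ be the exceptional divisor over a center $Z$ of codimension $c$ with normal bundle $L_1\oplus\dots\oplus L_c$. For $u\geq0$,
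\begin{equation}\label{eq:blowup}
 (\alpha-uE)^n=\alpha^n-\frac{n!}{(n-c)!}\int_{\lambda_i\geq0,\ \sum\lambda_i\leq u}\Bigl(\alpha|_Z-\sum_i\lambda_ic_1(L_i)\Bigr)^{n-c}d\lambda.
\end{equation}
Integrating term by term recovers the usual expression in the Segre classes of the normal bundle.

\begin{proposition}\label{prop:degrees}
Let $\alpha\in H^2(V,\R)$ satisfy $a=1$, $u_1\geq\dots\geq u_d\geq0$ and $\tau\leq\tau_0$. Then
\begin{align}
 \alpha^n&\leq d\,q_0(\tau)+O(1),\label{eq:vol}\\
 K_V^i\cdot\alpha^{n-i}&=d^{i+1}q_i(\tau)+O(d^i)\qquad(1\leq i\leq n).\label{eq:mixed}
\end{align}
In particular, $K_V^n=O(d^n)$.
\end{proposition}

\begin{proof}
Since $H$ is trivial on all the centers, an arbitrary class on $V$ satisfies
\[
 \alpha^n=(aH-\tau F)^n\cdot Y+\Phi(u_1,\dots,u_d)
\]
for a homogeneous polynomial $\Phi$ of degree $n$. We have $[Y]=(dF+H)\cdot W$ and $K_Y=(d+n-4)F-H$. So the first term contributes $d^{i+1}q_i(\tau)+O(d^i)$ to $K_V^i\cdot\alpha^{n-i}$, for $0\leq i\leq n$. It remains to estimate $\Phi$.

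Put $s_j=U_{j-1}-(j-1)u_j$. Let $T_j$ be the triangle in the $(s,z)$-plane with vertices $(U_{j-1},0)$, $(U_j,0)$ and $(s_j,u_j)$; its area is $u_j^2/2$. We claim that when all $u_j\geq0$,
\begin{equation}\label{eq:Phi}
 \Phi=n(n-1)(n-2)\sum_{j=1}^d\int_{T_j}(\tau-s-d\cdot z)\,s^{n-3}\,\mathrm ds\,\mathrm dz.
\end{equation}
Apply \eqref{eq:blowup} to the $j$th blow-up. For $j\geq2$, by \eqref{eq:NZ}, the class under the integral has bidegree
\[
 (U_{j-1}-\tau,\,U_{j-1})-z\,(j-1-d,\,j-1)+\lambda\,(1,1)=(s+d\cdot z-\tau,\ s),
\]
where $s=U_{j-1}-(j-1)z+\lambda$. Its top power on $\PP^1\times\PP^{n-3}$ is $(n-2)(s+d\cdot z-\tau)s^{n-3}$, and $(s,z)$ ranges over $T_j$. For $j=1$, let $z$ be the variable of $\cO(-d)$ and $s$ the sum of the other $n-2$ variables. The integrand is $s+d\cdot z-\tau$, and the measure pushes forward to $s^{n-3}\,\mathrm ds\,\mathrm dz/(n-3)!$. This proves \eqref{eq:Phi}.

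Under our hypotheses, $0\leq s\leq\tau$ and $z\geq0$ on every $T_j$. The integrand in \eqref{eq:Phi} is then at most $\tau^{n-2}$, and the total area is at most $\tau^2/2$. This gives \eqref{eq:vol}.

Evaluating \eqref{eq:Phi} gives an identity of polynomials, valid for all real $u_j$:
\[
 \Phi=\sum_{j=1}^du_j^2\,P_1(\tau,U_{j-1},U_j,s_j)+d\sum_{j=1}^du_j^3\,P_2(U_{j-1},U_j,s_j).
\]
Here $P_1$ and $P_2$ are homogeneous of degrees $n-2$ and $n-3$, with coefficients depending only on $n$. For $\alpha$ we have $ju_j\leq\tau$, and for $K_V$ we have \eqref{eq:KV}. So the linear forms involved have the following sizes:
\[
\begin{array}{c|c|c|c}
 &u_j&U_{j-1},\ U_j,\ s_j&\tau\\ \hline
 \alpha&O(1/j)&O(1)&O(1)\\
 K_V&O(1)&O(j)&O(d)
\end{array}
\]
Therefore, for $i\geq1$, the polarization of $\Phi$ evaluated on $i$ copies of $K_V$ and $n-i$ copies of $\alpha$ is
\[
 O\Bigl(d^i\sum_{j=1}^dj^{-2}+d\sum_{j=1}^dj^{i-3}\Bigr)=O(d^i),
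\]
where we used $j^{i-3}\leq d^{i-1}j^{-2}$. This proves \eqref{eq:mixed}.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}

Proposition~\ref{prop:degrees} gives no information on the sign of $K_V^n$. We now make the top degree positive by further blow-ups, and check that the new cohomology classes cannot spoil the other degrees. Throughout this section $d$ is large in terms of $n$.

If $n$ is odd, let $C_1,\dots,C_k$ be distinct points of $Y\setminus\ell$. If $n$ is even, let each $C_l$ be the intersection of $n-1$ general members of the very ample system $|A|$ on $Y$. These curves are smooth, connected, and disjoint from $\ell$ and from one another. In both cases we regard the $C_l$ as subvarieties of $V$. Let $X\to V$ be their blow-up, with exceptional divisors $G_1,\dots,G_k$. Then $X$ is a rational projective manifold, and every class in $H^2(X,\R)$ is uniquely of the form
\[
 \Omega=\alpha-\sum_{l=1}^kv_lG_l,\qquad \alpha\in H^2(V,\R).
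\]
Its volume is
\begin{equation}\label{eq:volX}
 \Omega^n=\alpha^n-
 \begin{cases}
  \sum_lv_l^n,&n\text{ odd},\\[2pt]
  \sum_l\bigl(n\,v_l^{n-1}\,\alpha\cdot C_l-v_l^n\deg N_{C_l}\bigr),&n\text{ even}.
 \end{cases}
\end{equation}
For $n$ even, $a=1$ and $0\leq\tau\leq\tau_0$, we have
\begin{equation}\label{eq:curves}
\begin{gathered}
 \alpha\cdot C_l=d\br{A^n}\psi(\tau)+O(1),\qquad
 \deg N_{C_l}=(n-1)d\br{A^n}+O(1),\\
 K_V\cdot C_l=d^2\br{FA^{n-1}}+O(d).
\end{gathered}
\end{equation}

The class $K_X$ has $\alpha=K_V$, with $v_l=1-n$ for $n$ odd and $v_l=2-n$ for $n$ even. By \eqref{eq:volX}, each point raises $K^n$ by $(n-1)^n$. Each curve raises it by
\[
 n(n-2)^{n-1}K_V\cdot C_l+(n-2)^n\deg N_{C_l}\geq d^2.
\]
Since $K_V^n=O(d^n)$, we can fix $k$ so that
\begin{equation}\label{eq:k}
 K_X^n\geq d^n,\qquad k=O(d^n)\ \text{ for $n$ odd},\qquad k=O(d^{n-2})\ \text{ for $n$ even}.
\end{equation}

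Define open cones $\mathcal R\subset\mathcal P\subset H^2(X,\R)$ as follows. The cone $\mathcal P$ is given by
\[
 u_1>u_2>\dots>u_d>0,\qquad v_1,\dots,v_k>0.
\]
The cone $\mathcal R$ is given by the additional condition $\tau<\tau_0a$ and, when $n$ is even, the conditions $v_l<a\,\psi(\tau/a)$ for all $l$.

\begin{proposition}\label{prop:trap}
If a symplectic form $\omega$ on $X$ is joined to a K\"ahler form by a path of symplectic forms, then $[\omega]\in\mathcal R$.
\end{proposition}

\begin{proof}
The K\"ahler forms of $X$ form a convex set, so the classes of the forms in question make up a connected set. By Proposition~\ref{prop:GW} and \eqref{eq:beta}, this set lies in $\mathcal P\cap\{\Omega^n>0\}$. It meets $\mathcal R$: take a K\"ahler class on $V$ with $a=1$ and $\tau<\tau_0$, as in Lemma~\ref{lem:curves}, and small $v_l>0$. It is thus enough to show that $\Omega^n<0$ for every $\Omega\in\mathcal P\cap\partial\mathcal R$.

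Such a class has $a\geq\tau/\tau_0>0$, and we scale it so that $a=1$. If $n$ is odd, then $\tau=\tau_0$. By \eqref{eq:vol} and \eqref{eq:volX},
\[
 \Omega^n\leq d\,q_0(\tau_0)+O(1)<0.
\]
If $n$ is even, then $0<v_l\leq\psi(\tau)$ for all $l$. Now \eqref{eq:vol}, \eqref{eq:volX} and \eqref{eq:curves} give
\begin{equation}\label{eq:even}
 \Omega^n\leq d\,q_0(\tau)+O(1)-\bigl(d\br{A^n}\psi(\tau)-O(1)\bigr)\sum_lv_l^{n-1},
\end{equation}
and the factor in front of the sum is positive. If $\tau=\tau_0$, we conclude as before. Otherwise some $v_l$ equals $\psi(\tau)$. Then
\[
 \Omega^n\leq d\bigl(q_0(\tau)-\br{A^n}\psi(\tau)^n\bigr)+O(1)<0,
\]
by Lemma~\ref{lem:poly}(b) and the compactness of $[0,\tau_0]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We show that $X$ has the required properties once $d$ is large in terms of $n$ and $\Lambda$. Property (i) holds by construction.

The inequalities in (ii) are invariant under diffeomorphisms and under scaling of $\omega$. So we may assume that $\omega$ is joined to a K\"ahler form by a path of symplectic forms. Then $K_\omega=K_X$, and $\Omega=[\omega]$ lies in $\mathcal R$ by Proposition~\ref{prop:trap}. We normalize it so that $a=1$. By \eqref{eq:vol} and \eqref{eq:volX} for $n$ odd, and by \eqref{eq:even} for $n$ even,
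\begin{equation}\label{eq:small}
 0<\Omega^n=O(d).
\end{equation}
We claim that there is $c>0$, depending only on $n$, such that
\begin{equation}\label{eq:claim}
 K_X^i\cdot\Omega^{n-i}\geq c\,d^{i+1}\qquad(1\leq i\leq n-1).
\end{equation}

Suppose first that $n$ is odd. Since $\Omega^n>0$, we have $\sum_lv_l^n=O(d)$. By \eqref{eq:volX}, H\"older's inequality and \eqref{eq:k},
\[
 \bigl|K_X^i\cdot\Omega^{n-i}-K_V^i\cdot\alpha^{n-i}\bigr|
 =(n-1)^i\sum_lv_l^{n-i}
 \leq(n-1)^ik^{i/n}\Bigl(\sum_lv_l^n\Bigr)^{1-i/n}
 =O(d^{\,i+1-i/n}).
\]
Now \eqref{eq:claim} follows from \eqref{eq:mixed} and Lemma~\ref{lem:poly}(a).

Suppose next that $n$ is even. Since $\Omega^n>0$, inequality \eqref{eq:even} gives
\begin{equation}\label{eq:sumv}
 \sum_lv_l^{n-1}\leq\frac{q_0(\tau)}{\br{A^n}\psi(\tau)}+O(1/d).
\end{equation}
By H\"older's inequality and \eqref{eq:k},
\begin{equation}\label{eq:holder}
 \sum_lv_l^{n-1-r}=O\bigl(k^{r/(n-1)}\bigr)=O\bigl(d^{\,r-r/(n-1)}\bigr)\qquad(0\leq r\leq n-1).
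\end{equation}
Polarizing \eqref{eq:volX}, we obtain
\begin{align*}
 K_X^i\cdot\Omega^{n-i}=K_V^i\cdot\alpha^{n-i}
 &-i(2-n)^{i-1}\sum_lv_l^{n-i}\,K_V\cdot C_l\\
 &-(2-n)^i\sum_lv_l^{n-1-i}\bigl((n-i)\,\alpha\cdot C_l-v_l\deg N_{C_l}\bigr).
\end{align*}
The $v_l$ are bounded, so the second sum is $O(d^{\,i+1-i/(n-1)})$ by \eqref{eq:curves} and \eqref{eq:holder}. In the same way, the first sum is $O(d^{\,i+1-(i-1)/(n-1)})$. For $i\geq2$ both are of smaller order than $d^{i+1}$, and \eqref{eq:claim} follows as before. For $i=1$ we estimate the first sum by \eqref{eq:sumv}, which yields
\[
 K_X\cdot\Omega^{n-1}\geq d^2\Bigl(q_1(\tau)-\frac{q_0(\tau)\br{FA^{n-1}}}{\br{A^n}\psi(\tau)}\Bigr)-O\bigl(d^{\,2-1/(n-1)}\bigr).
\]
The bracket is positive on $[0,\tau_0]$ by Lemma~\ref{lem:poly}(c). This completes the proof of \eqref{eq:claim}.

By \eqref{eq:k}, \eqref{eq:small} and \eqref{eq:claim}, there is $c'>0$, depending only on $n$, with
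\[
 K_X^i\cdot\Omega^{n-i}\geq c'd^i\,(\Omega^n)^{1-i/n}\qquad(1\leq i\leq n).
\]
This gives (ii) as soon as $c'd\geq\Lambda$. Finally, (iii) follows from \eqref{eq:blair} and the case $i=1$ of (ii), because $[\omega]^n=n!\Vol(g)$ and $(n!)^{1-1/n}\geq(n-1)!$.
\end{proof}

\appendix

\section{A determinantal seed}

Here we construct a variety satisfying Definition~\ref{def:seed} and prove Lemma~\ref{lem:poly}.

\subsection{The seed conditions}\label{app:exist}

Let $M_0$ be a matrix of size $(m-1)\times(n+1)$ whose kernel is the plane $\{x_2=\dots=x_n=0\}$. Let $M_1,\dots,M_m$ be general matrices of the same size. Put
\[
 M(y)=\sum_{i=0}^my_iM_i,\qquad W=\{(x,y):M(y)x=0\}.
\]
For fixed $y\neq p$, the matrix $M(y)$ is a surjective affine function of $(M_1,\dots,M_m)$. By generic smoothness, $W$ is therefore smooth of dimension $n+1$ away from the fiber over $p$, which is $\ell$.

The matrices with kernel of dimension at least $r\geq2$ have codimension $r(r+n-4)$. This equals $m-2$ for $r=2$ and exceeds $m$ for $r=3$. A dimension count now gives (W1).

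Along $\ell$, the differential of the equations of $S$ in $\PP^n\times\PP^{m-2}$ is a map
\[
 \cO(1)^{n-1}\oplus\cO^{m-2}\longrightarrow\cO(1)^{m-1}.
\]
On the first summand it is the constant injection given by $M_0$, with cokernel $\cO(1)^{n-2}$. The induced map $\cO^{2n-4}\to\cO(1)^{n-2}$ is general, hence bijective on global sections. It is thus a sum of $n-2$ copies of the evaluation map $\cO^2\to\cO(1)$, and is onto with kernel $\cO(-1)^{n-2}$. So $S$ and $W$ are smooth of the expected dimensions along $\ell$, and $N_{\ell/S}\simeq\cO(-1)^{n-2}$.

Linear dependence of $m-2$ vectors in $\C^{m-1}$ is a condition of codimension two. Hence $M_1x,\dots,M_{m-2}x$ are independent for every $x\in\ell_0$. For such $x$ we have $M_0x=0$, so $(x,y)\in S$ forces $y=p$. This proves (W2).

\subsection{Intersection numbers}\label{app:poly}

\begin{proof}[Proof of Lemma~\ref{lem:poly}]
Since $[W]=(F+H)^{2n-3}$, we have $\br{F^jH^{n-j}}=\binom{2n-3}{n-1-j}$. Hence $q_0$ has degree $n-1$, and $q_0(\tau)$ is the coefficient of $z^{n-1}$ in $(1+z)^{2n-3}(1-\tau z)^n$. For $\tau>0$, substitute $t=\tau(1+z)/(1+\tau)$. This shows that $q_0(\tau)$ is a positive multiple of
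\[
 \frac{\mathrm d^{n-1}}{\mathrm dt^{n-1}}\bigl(t^{2n-3}(1-t)^n\bigr)\Big|_{t=\tau/(1+\tau)}.
\]
By Rolle's theorem, this derivative has at least $n-1$ distinct zeros in $(0,1)$. So all the roots of $q_0$ are simple and positive, and
\begin{equation}\label{eq:factor}
 \br{(aH-\tau F)^n}=q_0(0)\prod_{j=1}^n(a-c_j\tau),\qquad c_1>\dots>c_{n-1}>c_n=0.
\end{equation}
The polynomial $q_0$ changes sign at $\tau_1=1/c_1$. By continuity it suffices to prove (a)--(c) on $[0,\tau_1]$, and then to take $\tau_0$ slightly larger than $\tau_1$.

For $1\leq i\leq n-1$, the polynomial $q_i$ is a nonzero multiple of the $i$th derivative of $q_0$, and $q_i(0)>0$. By Rolle's theorem its roots all exceed $\tau_1$. This gives (a).

Put $r_j=(1-c_j\tau)/(1+c_j)$. On $[0,\tau_1]$ these numbers are nonnegative and not all equal. Polarizing \eqref{eq:factor} gives
\[
 \psi=\frac1n\sum_jr_j,\qquad q_0=\br{A^n}\prod_jr_j,\qquad
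 \br{A(H-\tau F)^{n-1}}=\frac{\br{A^n}}n\sum_j\prod_{i\neq j}r_i.
\]
The inequality of arithmetic and geometric means gives (b). The inequality of arithmetic and harmonic means gives
\[
 \psi\,\br{A(H-\tau F)^{n-1}}>q_0
\]
for $\tau<\tau_1$, and this is also true at $\tau_1$, where only $r_1$ vanishes. Since $A=(H-\tau F)+(1+\tau)F$, we have
\[
 \br{A(H-\tau F)^{n-1}}=q_0+(1+\tau)q_1,\qquad
 \br{A^n}(1-\psi)=(1+\tau)\br{FA^{n-1}}.
\]
Substituting these into the last inequality gives (c).
\end{proof}

\end{document}
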